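\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Ann}{Ann}

\title[Soluble groups and orbits on triples]{Soluble permutation groups of infinite degree have infinitely many orbits on triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a soluble permutation group on an infinite set has infinitely many orbits on triples of points, thereby answering a question of P.~M.~Neumann from the Kourovka Notebook.
\end{abstract}

\maketitle

\section{Introduction}

A permutation group on an infinite set $\Omega$ is \emph{oligomorphic} if it has only finitely many orbits on $\Omega^k$ for every $k$ (see \cite{cameron}). For a fixed $k$, it makes no difference whether finiteness is required on ordered $k$-tuples or on $k$-element subsets. Soluble groups can satisfy the condition for $k=2$, as the affine group of the line over an infinite field shows.

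Macpherson \cite{macpherson} proved that a soluble group is never oligomorphic, and indeed that it has infinitely many orbits on quadruples. The remaining case $k=3$ was posed by P.~M.~Neumann in the 1992 issue of the Kourovka Notebook \cite[Problem 12.63]{kn}: can a soluble permutation group of infinite degree have only finitely many orbits on triples?\footnote{Macpherson's bound and the Notebook entry are quoted from memory. Neither is used in our proofs.} Our main result is that it cannot.

\begin{thm}\label{thm:main}
If $G$ is a soluble-by-finite group acting on an infinite set $\Omega$, then $G$ has infinitely many orbits on $\Omega^3$.
\end{thm}

Applied to the action of $V\rtimes H$ on $V$, this has the following linear form.

\begin{thm}\label{thm:linear}
A soluble-by-finite group $H$ of automorphisms of an infinite abelian group $V$ has infinitely many orbits on $V\times V$.
\end{thm}

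In both theorems the length of the tuples is best possible, and solubility cannot be weakened to amenability. Examples are given in Section~\ref{sec:examples}.

The proof begins by reducing to a primitive group $V\rtimes H$, where $V$ is a vector space over $\F_p$. The main task is then to show that every commutative ring $R$ of endomorphisms of $V$ normalized by $H$ is finite (Theorem~\ref{thm:commutative}). If $H$ had finitely many orbits on $V^3$, an elementary argument (Lemma~\ref{lem:chains}) would provide a simple $R$-submodule of $V$. With finiteness only on $V^2$ that argument is not available, because soluble groups can act on infinite ordered sets with finitely many orbits on pairs.

We study such actions in Section~\ref{sec:order}, and show that they are locally affine actions on the real line (Theorem~\ref{thm:window}). In Section~\ref{sec:nil} we deal with the nilpotent elements of $R$: we extract an invariant chain of submodules from an invariant random one, and apply Theorem~\ref{thm:window} to it. The reduced part of $R$ is treated in Section~\ref{sec:reduced}.

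Several ingredients have precedents. Kedlaya and Poonen \cite{kp} proved that a field with finitely many automorphism orbits is finite, which is essentially the case of Theorem~\ref{thm:commutative} in which $R$ is a field. Our Lemma~\ref{lem:quotient} adapts their argument, including the trace map that they attribute to Bergman, Kearnes and Lenstra. The use of an invariant measure on a compact space of orderings is familiar from work of Morris \cite{morris}, and the extraction of affine actions from soluble groups acting on the line from work of Plante \cite{plante}.

We use four classical results without proof.
\begin{itemize}
\item Soluble groups are amenable: a soluble group of homeomorphisms of a non-empty compact metrizable space preserves a Borel probability measure.
\item (Dilworth \cite{dilworth}) A poset of finite \emph{width} $w$, meaning that its largest antichain has $w$ elements, is a union of $w$ chains.
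\item (B.~H.~Neumann \cite{bhn}) If a group is the union of finitely many subgroups, then one of them has finite index.
\item (H\"older) If every element of a totally ordered abelian group lies below some multiple of a positive element $t$, then there is a unique non-decreasing homomorphism from the group to $\R$ sending $t$ to $1$.
\end{itemize}

\section{Ordered sets}\label{sec:order}

Groups act on the right, and $H_X$ denotes the stabilizer in $H$ of a point or a set $X$. An action on an ordered set is always assumed to preserve the order. We say that $H$ has \emph{finite rank} on $X$ if it has finitely many orbits on $X\times X$; transitivity is not required. In this case every point stabilizer has finitely many orbits on $X$, and every subgroup of finite index also has finite rank.

In this section we prove three results about actions on ordered sets. Two of them depend on the following observation.

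\begin{lemma}\label{lem:commute}
Let $H$ act on a set $X$, and let $M\le N$ be normal subgroups of $H$ with $N/M$ abelian. Let $\Delta$ be an $M$-orbit, let $n\in N$, and write $\Delta_j=\Delta^{n^j}$ for $j\in\Z$. If $h\in H$ fixes $\Delta_0$ and $\Delta_1$, then $h$ fixes every $\Delta_j$.
\end{lemma}

\begin{proof}
The elements $n$ and $n'=h^{-1}nh$ induce commuting permutations of the set of $M$-orbits, and both send $\Delta_0$ to $\Delta_1$. Hence $\Delta_j^h=\Delta_0^{(n')^j}=\Delta_0^{n^j}=\Delta_j$.
\end{proof}

\begin{lemma}\label{lem:chains}
Let a soluble group $H$ act on a poset $P$. If $x<x^h$ for some $x\in P$ and $h\in H$, then $H$ has infinitely many orbits on the chains of three elements in $P$.
\end{lemma}

\begin{proof}
Let $N$ be the last term of the derived series of $H$ containing an element $n$ with $x<x^n$ for some $x\in P$. By this choice, the points $x^{n^k}$ lie in distinct $N'$-orbits. By Lemma~\ref{lem:commute}, the chains $x<x^n<x^{n^k}$ with $k\ge2$ lie in distinct $H$-orbits.
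\end{proof}

\begin{lemma}\label{lem:width}
Let $H$ act with finite rank on an infinite poset $P$ of finite width. Then there are a subgroup $H_1$ of finite index, an $H_1$-orbit $Q\subseteq P$, and an $H_1$-invariant partition of $Q$ into infinitely many parts, such that of any two distinct parts one lies entirely below the other.
\end{lemma}

\begin{proof}
Among the infinite orbits of subgroups of finite index, choose one of least width $w$. Call it $Q$, and let $H_1$ be the subgroup. By transitivity $Q$ has no maximal element, since it is not an antichain. Write $Q$ as a union of chains $C_1,\dots,C_w$. An \emph{ideal} is a non-empty subset of $Q$ that is closed downwards and directed upwards. A subset is \emph{bounded} if it has an upper bound in $Q$.

If $D$ is an ideal, then some $D\cap C_i$ is cofinal in $D$, and any element of $C_i\setminus D$ is an upper bound for $D$. So every unbounded ideal is generated by one of the $C_i$. There is at least one unbounded ideal, generated by a maximal chain. Let $D_1,\dots,D_k$ be the minimal unbounded ideals. They are permuted by $H_1$, so their union is $Q$.

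Suppose $k\ge2$, and put $Q_i=Q\setminus\bigcup_{j\ne i}D_j\subseteq D_i$. An ideal covered by finitely many ideals lies in one of them, so $Q_i\neq\emptyset$. The sets $Q_i$ are disjoint and closed upwards. Hence they are infinite, and no element of $Q_1$ is comparable with an element of $Q_2$. So $Q_1$ has width less than $w$. Its stabilizer has finite index, and so has an infinite orbit in $Q_1$, contrary to the choice of $Q$. Thus $k=1$. In other words, $Q$ is directed and every proper ideal is bounded.

For $x\in Q$, the set $E=\{z:z\not\ge x\}$ is the union of the proper ideals generated by the non-empty chains $E\cap C_i$. So there exists $f(x)\ge x$ bounding $E$. Consider the graph on $Q$ in which incomparable elements are adjacent. If $z\le x$, then every neighbour of $z$ lies in $E$. By induction, $f^r(x)$ bounds the ball of radius $r$ about $x$.

By finite rank the components of this graph have finite diameter, so they are bounded. Since $Q$ is directed and unbounded, there are infinitely many components. Finally, if $x<y$ lie in different components, then every neighbour of $x$ is below $y$ and every neighbour of $y$ is above $x$. So the components form the required partition.
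\end{proof}

Now let $H$ act on a linearly ordered set $\Lambda$. A \emph{window} is a pair $(I,\nu)$, where $I\subseteq\Lambda$ is non-empty and convex and $\nu:I\to\R$ is non-decreasing, satisfying the conditions below. We say that it \emph{separates} two points if they lie in $I$ and have different values under $\nu$.
\begin{enumerate}
\item[(W1)] For each $h\in H_I$ there are real numbers $a_h>0$ and $b_h$ such that $\nu(\mu^h)=a_h\nu(\mu)+b_h$ for all $\mu\in I$.
\item[(W2)] Some $h\in H_I$ has $a_h=1$ and $b_h\ne0$.
\item[(W3)] Any $h\in H$ that maps one separated pair to another lies in $H_I$.
\end{enumerate}

Windows arise from an abelian normal subgroup $T$ of $H$. A \emph{block} will mean a non-empty convex subset of $\Lambda$ that is equal to or disjoint from each of its images under $T$. If $t\in T$ moves $\lambda$, we write $I(\lambda,t)$ for the convex hull of $\{\lambda^{t^j}:j\in\Z\}$, and call it a \emph{$T$-interval}. We have $I(\mu,t)=I(\lambda,t)$ for all $\mu\in I(\lambda,t)$, and $I(\lambda,t)^s=I(\lambda^s,t)$ for all $s\in T$. Hence $T$-intervals are blocks.

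\begin{lemma}\label{lem:interval}
Suppose $H$ has finite rank on $\Lambda$, and let $I=I(\lambda,t)$ be a $T$-interval. There is a window $(I,\nu_I)$ in which {\rm (W2)} holds with $h=t$. The fibres of $\nu_I$ are blocks, and any block meeting $I$ either contains $I$ or lies in a fibre.
\end{lemma}

\begin{proof}
We may assume $\lambda<\lambda^t$. The bijection $T/T_\lambda\to\lambda^T$ makes $E=T/T_\lambda$ a totally ordered abelian group, on which $H_\lambda$ acts by automorphisms with finitely many orbits. Thus the chain $E\ge 2E\ge4E\ge\cdots$ stabilizes, and as $E$ is torsion-free we have $E=2E$.

Put $A=T_I$. H\"older's theorem, applied to $A/T_\lambda$, gives a non-decreasing homomorphism $\tau:A\to\R$ with $\tau(t)=1$. Since $A/T_\lambda$ is convex in $E=2E$, the image of $\tau$ is dense. For $\mu\in I$ define
\[\nu(\mu)=\sup\{\tau(s):s\in A,\ \lambda^s\le\mu\}.\]
Then $\nu$ is real-valued and non-decreasing, $\nu(\lambda)=0$, and $\nu(\mu^s)=\nu(\mu)+\tau(s)$ for $s\in A$. This gives (W2), and shows that the fibres are blocks.

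Let $h\in H_I$. The map $s\mapsto\tau(h^{-1}sh)$ induces a non-zero non-decreasing homomorphism on $A/T_\lambda$, so it equals $a\tau$ for some $a>0$. Hence $\nu(\mu^h)=a\nu(\mu)+\nu(\lambda^h)$ for $\mu\in\lambda^A$. By monotonicity and the density of $\tau(A)$, the same holds for all $\mu\in I$. This is (W1).

Let $B$ be a block containing a point $\mu\in I$, and suppose $I\not\subseteq B$. Then $B^t\ne B$, so $B$ lies strictly between $\mu^{t^{-1}}$ and $\mu^t$, and $B\subseteq I$. Suppose $\mu_1,\mu_2\in B$ satisfy $\nu(\mu_1)<\nu(\mu_2)$, and choose $s\in A$ with $0<\tau(s)<\nu(\mu_2)-\nu(\mu_1)$. Then $\mu_1^s\in B$, so $B^s=B$ and $B\supseteq I(\mu_1,s)=I$, a contradiction. So $B$ lies in a fibre.

In particular, $I$ is the smallest block containing any given separated pair. Since $H$ permutes the blocks, (W3) follows.
\end{proof}

\begin{thm}\label{thm:window}
Let a soluble group $H$ act with finite rank on a linearly ordered set $\Lambda$. Then any two distinct points in the same $H$-orbit are separated by a window.
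\end{thm}

\begin{proof}
We may assume that $H$ is faithful and non-trivial, and we use induction on its derived length. Let $T$ be the last non-trivial term of the derived series. Let $\alpha\ne\beta$ lie in one orbit, and suppose that no $T$-interval separates them.

Let $\mathcal F$ consist of the $T$-intervals and their fibres. By Lemma~\ref{lem:interval}, the fibres of a $T$-interval $I$ are the maximal blocks properly contained in $I$. Hence $H$ permutes $\mathcal F$, and any two members of $\mathcal F$ that meet are nested.

Let $K$ be the intersection of the members of $\mathcal F$ containing both $\alpha$ and $\beta$, with $K=\Lambda$ if there are none. Then $K$ is a block. It is not a $T$-interval, for otherwise one of its fibres would contain $\alpha$ and $\beta$. Every member of $\mathcal F$ that meets $K$ either contains $K$ or is properly contained in $K$.

Call two points of $K$ equivalent if they are equal or lie in a common member of $\mathcal F$ properly contained in $K$. This is an equivalence relation with convex classes, under which $\alpha$ and $\beta$ are inequivalent. Let $\overline K$ be the linearly ordered set of classes.

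If $\gamma,\delta\in K$ are inequivalent, then the members of $\mathcal F$ containing both are exactly those containing $K$. So $\gamma$ and $\delta$ determine $K$, and any element of $H$ that maps one inequivalent pair to another lies in $H_K$. Thus $H_K$ has finite rank on $\overline K$. If $t\in T_K$ moves $\gamma\in K$, then $I(\gamma,t)\subsetneq K$. So $T_K$ acts trivially on $\overline K$, and $H_K$ induces on $\overline K$ a group of smaller derived length than $H$.

Suppose the classes of $\alpha$ and $\beta$ lie in the same $H_K$-orbit. By induction they are separated by a window for $H_K$ in $\overline K$. Let $(I,\nu)$ be its preimage in $K$. Since $K$ is the intersection of the members of $\mathcal F$ containing $I$, we have $H_I\le H_K$, and so (W1) and (W2) hold. Separated pairs are inequivalent, so (W3) holds too, and we are done.

We now suppose that these classes lie in different $H_K$-orbits, and derive a contradiction. First we claim:
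\begin{itemize}
\item[$(*)$] if an $H$-image $K'$ of $K$ meets $K$ but does not contain it, then $K'\subseteq I\subsetneq K$ for some $T$-interval $I$.
\end{itemize}
Indeed, some $X\in\mathcal F$ contains $K'$ but not $K$, so $X\subsetneq K$. If $X$ is a $T$-interval, take $I=X$. If $X$ is a fibre of a $T$-interval $I$, then $I\subseteq K$ by Lemma~\ref{lem:interval}, and $I\ne K$. This proves $(*)$. In particular, images of $K$ that meet are nested.

Choose $g\in H$ with $\alpha^g=\beta$. Then $K^g$ meets $K$, and $g\notin H_K$. So one of $K$ and $K^g$ properly contains the other. Let $N$ be the last term of the derived series containing an element $n$ with $K\subsetneq K^n$, and put $M=N'$. Since $K$ is a block, $N\not\le T$, and so $T\le M$. By the choice of $N$, every $M$-image of $K$ is equal to or disjoint from $K$.

Write $K_j=K^{n^j}$. By $(*)$ there is a $T$-interval $I_{-1}$ with $K_{-1}\subseteq I_{-1}\subsetneq K_0$. Let $I_j$ be its image under $n^{j+1}$, so that $K_j\subsetneq I_j\subsetneq K_{j+1}$ for all $j$. The set $I_{-1}$ lies in a single class $C\in\overline K$. Choose $\gamma\in K$ whose class is not in the $H_K$-orbit of $C$. Then $\gamma^M$ misses $I_{-1}$, because any $m\in M$ with $\gamma^m\in I_{-1}$ would lie in $H_K$. Putting $\gamma_j=\gamma^{n^j}\in K_j$ and $\Delta_j=\gamma_j^M$, we obtain
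\begin{equation}\label{eq:meets}
\Delta_j\cap I_k\ne\emptyset\quad\text{if and only if}\quad j\le k.
\end{equation}

Let $k\ge1$. The points $\gamma_0$ and $\gamma_1$ lie in $K_k$, and hence in one fibre of $I_k$. So there exists $t_k\in T$ such that $I_k$ separates $\gamma_0$ and $\gamma_1^{t_k}$, and $I_k$ is the smallest block containing these two points. Suppose $h\in H$ maps $(\gamma_0,\gamma_1^{t_k})$ to $(\gamma_0,\gamma_1^{t_l})$. Then $I_k^h=I_l$. Since $T\le M$, the element $h$ fixes $\Delta_0$ and $\Delta_1$, so it fixes every $\Delta_j$ by Lemma~\ref{lem:commute}. Now \eqref{eq:meets} gives $k=l$. Thus $H$ has infinitely many orbits on pairs, a contradiction.
\end{proof}

\section{Nil algebras}\label{sec:nil}

In this section and the next, $V$ is a countable vector space over $\F_p$, and $H$ is a soluble group acting linearly on $V$ with finite rank. We write endomorphisms of $V$ on the left, and $H$ acts on them by conjugation, so that $(xv)^h=x^hv^h$.

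Here we show that a commutative algebra $J$ of endomorphisms (without identity) that is normalized by $H$ and satisfies $x^p=0$ must be nilpotent. A \emph{submodule} will mean a $J$-invariant subspace. Note that finitely many elements of $J$ generate a nilpotent algebra, so $J$ acts nilpotently on every finite module.

The induction requires a measure of size that survives passage to subgroups of finite index. For a group $\Gamma$ acting linearly on $V$, let $\ell(\Gamma,V)$ be the supremum of the lengths $k$ of chains of subspaces $U_0<\dots<U_k$ in which each term has a finite $\Gamma$-orbit and each index $|U_{i+1}:U_i|$ is infinite. Put
\[d(H,V)=\sup_{v\in V}\ell(H_v,V).\]

\begin{lemma}\label{lem:size}
The number $d(H,V)$ is finite. Suppose $B<A\le V$ are subspaces invariant under a subgroup $H^*\le H$ that has finite rank on $A/B$, and suppose $|H_v:H^*_v|$ is finite for all $v\in A\setminus B$. Then $d(H^*,A/B)\le d(H,V)$, and the inequality is strict if $B$ or $V/A$ is infinite.
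\end{lemma}

\begin{proof}
Write $U\lesssim U'$ if $|U:U\cap U'|$ is finite; this relation is transitive. Given a chain as above for $\Gamma=H_v$, let $X_i$ be the union of the $\Gamma$-images of $U_i$. If $X_i=X_{i+1}$, then $U_{i+1}\lesssim U_i^g$ for some $g\in\Gamma$, by B.~H.~Neumann's lemma. Then $U_i\lesssim U_i^g\lesssim U_i^{g^2}\lesssim\cdots$. As this sequence returns to $U_i$, we get $U_{i+1}\lesssim U_i$, which is false. So the $X_i$ increase strictly, and $k$ is less than the number of $H$-orbits on $V\times V$.

The value $d(H^*,A/B)$ is attained at a non-zero vector $v+B$. A chain in $A/B$ for the stabilizer of $v+B$ lifts to a chain in $V$ for $H_v$. The lifted chain can be extended by $0$ if $B$ is infinite, and by $V$ if $V/A$ is infinite.
\end{proof}

The next lemma describes what happens inside a window.

\begin{lemma}\label{lem:real}
Let $W$ be a vector space over $\F_p$, let $J$ be a commutative algebra of endomorphisms of $W$ satisfying $x^p=0$, and let $G$ be a group acting linearly on $W$ and normalizing $J$. Suppose $\nu:W\to\R\cup\{-\infty\}$ takes the value $-\infty$ precisely at $0$, and that:
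\begin{enumerate}
\item[(a)] $\nu(u-w)\le\max\{\nu(u),\nu(w)\}$ and $\nu(xw)\le\nu(w)$ for all $u,w\in W$ and $x\in J$;
\item[(b)] for each $g\in G$ there are $a_g>0$ and $b_g$ with $\nu(w^g)=a_g\nu(w)+b_g$ for all $w$, and some $g$ has $a_g=1$ and $b_g\ne0$;
\item[(c)] $G$ has finitely many orbits on the pairs $(u,w)$ with $-\infty<\nu(u)<\nu(w)$.
\end{enumerate}
Then for all $x\in J$ and $w\in W$, either $xw=0$ or $\nu(xw)=\nu(w)$.
\end{lemma}

\begin{proof}
Call $w$ \emph{active} if $-\infty<\nu(xw)<\nu(w)$ for some $x\in J$, and suppose that active vectors exist. By (b), $\nu$ is unbounded above and below on each orbit of non-zero vectors. For $w\ne0$, the group $G_w$ has finitely many orbits on the infinitely many values below $\nu(w)$. So $G_w$ contains elements acting on $\R$ as dilations about $\nu(w)$, with arbitrarily large and arbitrarily small ratios.

\medskip
\emph{Claim 1. If $w$ is active and $\nu(u)<\nu(w)$, then $\inf\nu(u+Jw)=-\infty$, and $\nu(yu)\le\nu(yw)$ for all $y\in J$.}

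Suppose the infimum is a real number $c$, so $c<\nu(w)$. The set $\nu(Jw)$ is $G_w$-invariant, so there are $x_i\in J$ with $\nu(u)<\nu(x_1w)<\nu(x_2w)<\dots<\nu(w)$. Put $u_i=u+x_iw$, so that $\nu(u_i)=\nu(x_iw)$. An element of $G$ mapping $(u_i,w)$ to $(u_j,w)$ stabilizes $u+Jw$. It therefore fixes both $c$ and $\nu(w)$, and acts trivially on $\R$. Hence $i=j$, contrary to (c).

For the second assertion, the identity $yu=y(u+xw)-x(yw)$ gives $\nu(yu)\le\max\{\nu(u+xw),\nu(yw)\}$ for all $x\in J$. Now take the infimum over $x$.

\medskip
\emph{Claim 2. If $y\in J$ and $yw=0$, then $yu=0$ whenever $\nu(u)<\nu(w)$.}

Suppose $yu\ne0$. Applying to $y$ and $u$ an element of $G_w$ with large ratio, we obtain $y'\in J$ and $u'\in W$ with $y'w=0$, $y'u'\ne0$ and $\nu(u')<\nu(yu)$. The vector $w'=w+u'$ satisfies $\nu(w')=\nu(w)$ and $y'w'=y'u'$, so it is active. Claim 1 now gives
\[\nu(yu)\le\nu(yw')=\nu(yu')\le\nu(u')<\nu(yu),\]
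which is absurd.

\medskip
Since $J$ is non-zero and nil, there are $y\in J$ and $u\in W$ with $y^2=0$ and $yu\ne0$. Choose $g\in G$ with $\nu((yu)^g)>\nu(u)$, and put $z=y^g$. Choose an active vector $w$ with $\nu(w)>\nu(u^g)$; then also $\nu(w)>\nu(u)$. As $y$ kills $yw$ but not $u$, Claims 2 and 1 give
\[\nu(yw)\le\nu(u)<\nu(zu^g)\le\nu(zw).\]
By Claim 1 there exists $x\in J$ with $\nu(u+xw)<\nu(yu)$. Then $y(u+xw)\neq yu$, so $xyw\ne0$. Moreover $\nu(xw)\le\nu(u)<\nu(zw)$. Since $z$ kills $zw$, Claim 2 shows that $z$ kills $xw$. Thus $x$ kills $zw$, and Claim 2 shows that $x$ kills $yw$. This is a contradiction.
\end{proof}

To produce an ordered set to which Theorem~\ref{thm:window} applies, we use amenability.

\begin{lemma}\label{lem:random}
Let $J$ be a commutative algebra of endomorphisms of $V$, normalized by $H$ and satisfying $x^p=0$. If $JV=V\ne0$, then there is a non-zero proper submodule $L$ whose $H$-orbit $\mathcal L$ has finite width under inclusion. Moreover, $L$ can be chosen so that $H$ has finite rank on $\mathcal L$.
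\end{lemma}

\begin{proof}
Let $\mathcal X\subseteq 2^{V\times V}$ be the set of total preorders $\preceq$ on $V$ such that
\begin{itemize}
\item for all $u,w\in V$, either $u-w\preceq u$ or $u-w\preceq w$; and
\item $xw\prec w$ for all $x\in J$ and $w\ne0$.
\end{itemize}
These are closed conditions. Finitely many of them involve only a nilpotent subalgebra $J_0$ of $J$. They are then satisfied by declaring $u\preceq w$ when $u$ lies in every term of the chain $V\ge J_0V\ge J_0^2V\ge\cdots$ that contains $w$. Hence $\mathcal X$ is compact and non-empty, and carries an $H$-invariant Borel probability measure $\mathbb P$.

For $\xi\in\mathcal X$ and $v\ne0$, the set $B_\xi(v)=\{w:w\prec_\xi v\}$ is a submodule containing $Jv$ but not $v$. For fixed $\xi$ these submodules form a chain. For any submodule $B$, define the submodule
\[\widehat B=\{w\in V:J^mw\subseteq B\text{ for some }m\}.\]
If $|B:B\cap B'|$ is finite, then $J^mB\subseteq B'$ for some $m$, so $\widehat B\subseteq\widehat{B'}$.

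Fix $v$ with $Jv\ne0$, and regard $B=B_\xi=B_\xi(v)$ as a random submodule. Its distribution is invariant under $H_v$, which has finitely many orbits on $V$. Since $V$ is countable, all the events considered below are Borel.

First we show that $\widehat B\ne V$ almost surely. Suppose not, and let $\mathbb P'$ be $\mathbb P$ conditioned on the $H_v$-invariant event $\widehat B=V$. The function $w\mapsto\mathbb P'(w\in B)$ takes finitely many values; choose $\eta<1$ exceeding all those less than $1$. For each $w$, the probability $\mathbb P'(J^mw\subseteq B)$ tends to $1$ with $m$, and depends only on the $H_v$-orbit of $w$. So there is an $m$ for which it exceeds $\eta$ for all $w$. Then every element of every $J^mw$ lies in $B$ with $\mathbb P'$-probability $1$. These elements span $J^mV=V$, contradicting $v\notin B$.

Next we show that the distribution of $\widehat B$ has an atom. Let $V^+=\{w:\mathbb P(w\in B)>0\}$, and let $\varepsilon$ be the least positive value of $\mathbb P(w\in B)$. Almost surely $B\subseteq V^+$. For a finite subspace $U\subseteq V^+$ we have
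\[\mathbb E\left[\frac1{|U:U\cap B|}\right]=\frac1{|U|}\sum_{w\in U}\mathbb P(w\in B)\ge\varepsilon.\]
Taking increasing unions, we see that for every subspace $U\subseteq V^+$ the index $|U:U\cap B|$ is finite with probability at least $\varepsilon$. Therefore the function
\[f(\xi)=\mathbb P\{\xi':\widehat B_\xi\subseteq\widehat B_{\xi'}\}\]
has essential infimum $c\ge\varepsilon$. Choose $\xi_0$ with $c\le f(\xi_0)<2c$, and let $Y=\{\xi:\widehat B_{\xi_0}\subseteq\widehat B_\xi\}$, so that $\mathbb P(Y)=f(\xi_0)$. The set of $(\xi,\xi')\in Y\times Y$ with $\widehat B_\xi\subseteq\widehat B_{\xi'}$ has measure at least $c\,\mathbb P(Y)>\frac12\mathbb P(Y)^2$. The same holds for the reverse inclusion, so $\widehat B_\xi=\widehat B_{\xi'}$ on a set of positive measure. By Fubini's theorem there is a submodule $L$ with $\mathbb P(\widehat B=L)>0$.

We have $0\ne Jv\subseteq L\ne V$. The $H_v$-images of $L$ are atoms of equal mass, so $H_L$ contains a subgroup of finite index in $H_v$. As $H_v$ has finitely many double cosets in $H$, so does $H_L$. Thus $H$ has finite rank on $\mathcal L=L^H$.

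Finally, for $L'\in\mathcal L$, consider the event that $L'=\widehat{B_\xi(w)}$ for some $w\ne0$. These events all have the same positive probability, and those belonging to incomparable members of $\mathcal L$ are disjoint. Hence $\mathcal L$ has finite width.
\end{proof}

\begin{thm}\label{thm:nil}
Let $J$ be a commutative algebra of endomorphisms of $V$ that is normalized by $H$, with $x^p=0$ for all $x\in J$. Then $J$ is nilpotent.
\end{thm}

\begin{proof}
Take a counterexample with $d(H,V)$ least. The $H$-invariant subspaces $J^mV$ and $V_m=\{v:J^mv=0\}$ are constant for large $m$. For such $m$, replace $V$ by the non-zero module $J^mV/(J^mV\cap V_m)$, and $J$ by its image. By Lemma~\ref{lem:size} this does not increase $d(H,V)$, and now
\begin{equation}\label{eq:normal}
JV=V\ne0,\qquad Jv\ne0\quad\text{for all }v\ne0.
\end{equation}

No non-zero proper submodule $U$ has a finite $H$-orbit. Indeed, by \eqref{eq:normal}, $J$ is nilpotent neither on $U$ nor on $V/U$. So both are infinite, and by Lemma~\ref{lem:size} the action of $H_U$ on $U$ would give a smaller counterexample.

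The orbit $\mathcal L$ of Lemma~\ref{lem:random} is therefore infinite. Apply Lemma~\ref{lem:width} to $\mathcal L$, and form the sum of the submodules in each part of the partition. This gives an infinite chain $\mathcal C$ of submodules, invariant under a subgroup $H_1$ of finite index. The intersection of $\mathcal C$ is a proper $H_1$-invariant submodule, so it is $0$.

For $v\in V$ put $|v|=\{C\in\mathcal C:v\notin C\}$. These initial segments of $\mathcal C$ are linearly ordered by inclusion, and $|v|=\emptyset$ only for $v=0$. For $x\in J$ and $h\in H_1$ we have
\[|u-v|\le\max\{|u|,|v|\},\qquad|xv|\le|v|,\qquad|v^h|=|v|^h.\]
So $H_1$ acts with finite rank on the linearly ordered set $\Lambda=\{|v|:v\ne0\}$.

For $\lambda\in\Lambda$, consider the submodules $V_{\le\lambda}=\{v:|v|\le\lambda\}$ and $V_{<\lambda}=\{v:|v|<\lambda\}$. Each member of $\mathcal C$ lies in $V_{<\lambda}$ or contains $V_{\le\lambda}$, so $V_{<\lambda}$ or $V/V_{\le\lambda}$ is infinite. Any element of $H_1$ mapping one vector of value $\lambda$ to another fixes $\lambda$. Hence $(H_1)_\lambda$ has finite rank on $V_{\le\lambda}/V_{<\lambda}$, and contains $(H_1)_v$ whenever $|v|=\lambda$. By Lemma~\ref{lem:size} and minimality, $J$ is nilpotent on $V_{\le\lambda}/V_{<\lambda}$.

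By \eqref{eq:normal}, no power of $J$ kills a non-zero vector. So for each $v\ne0$ there exists $x\in J$ with $xv\ne0$ and $|xv|<|v|$. Iterating, we obtain an infinite sequence of vectors, two of which lie in the same $H_1$-orbit. Thus there exist $v\ne0$ and $x\in J$ with
\[xv\in v^{H_1}\quad\text{and}\quad|xv|<|v|.\]
By Theorem~\ref{thm:window}, some window $(I,\nu)$ for $H_1$ separates $|xv|$ and $|v|$.

Let $A$ be the union of the $V_{\le\lambda}$, and $B$ the intersection of the $V_{<\lambda}$, over $\lambda\in I$. Put $W=A/B$. For $w\in A\setminus B$, the value $|w|$ lies in $I$ and depends only on $w+B$. Define $\nu(w+B)=\nu(|w|)$, and set $\nu(0)=-\infty$. With $G=(H_1)_I$, hypothesis (a) of Lemma~\ref{lem:real} is clear, (b) follows from (W1) and (W2), and (c) follows from (W3) and finite rank. But $-\infty<\nu(xv+B)<\nu(v+B)$, contradicting that lemma.
\end{proof}

\section{Reduced rings}\label{sec:reduced}

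From now on, rings and subrings contain $1$. We turn to commutative rings of endomorphisms in which the annihilator $\Ann(v)$ of every vector is a radical ideal. In the next proof, everything after the first paragraph is a variant of the argument in \cite[Section 1]{kp}.

\begin{lemma}\label{lem:quotient}
Let $Q$ be a non-zero countable commutative $\F_p$-algebra. If a soluble group $\Gamma$ of automorphisms of $Q$ has finitely many orbits on $Q$, then $Q$ has a homomorphism onto a finite field.
\end{lemma}

\begin{proof}
The prime ideals of $Q$ form a non-empty closed subset of $2^Q$, which carries a $\Gamma$-invariant probability measure $\mathbb P$. Let $E_x$ be the set of primes containing $x$. The function $x\mapsto\mathbb P(E_x)$ takes finitely many values, and vanishes at $1$. Choose $x$ with $\mathbb P(E_x)$ as large as possible subject to being less than $1$. Since $E_x\cup E_y=E_{xy}$, each $E_y$ is null or conull in the complement of $E_x$. These countably many sets separate primes, so $\mathbb P$ has an atom $\mathfrak p$, and its orbit must be finite. Replacing $Q$ by $Q/\mathfrak p$ and $\Gamma$ by $\Gamma_{\mathfrak p}$, we may assume that $Q$ is a domain.

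The elements of $Q$ algebraic over $\F_p$ form a field $k$ on which every $\Gamma$-orbit is finite. So $k$ is finite, of order $q$ say, and we may assume that $\Gamma$ fixes it pointwise. The map $\phi(x)=x^q$ is $k$-linear and commutes with $\Gamma$. For a non-zero polynomial $P$ over $k$, the operator $P(\phi)$ is injective on $Q/k$. The $\Gamma$-invariant subspaces $P(\phi)^n(Q/k)$ are eventually constant, so $P(\phi)$ is bijective on $Q/k$.

Put $M=(\phi-1)Q$. As $\phi-1$ has kernel $k$, it induces an isomorphism $Q/k\to M$ commuting with $\phi$. Hence every such $P(\phi)$ is bijective on $M$. The injectivity of $\phi-1$ on $M$ and its surjectivity on $Q/k$ give $Q=k\oplus M$. The projection $\pi:Q\to k$ is invariant under $\phi$ and $\Gamma$. So $b(x,y)=\pi(xy)$ is a symmetric bilinear form on $M$, invariant under $\phi$ and $\Gamma$.

The functions $x\mapsto b(\phi^nx,x)$ from $M$ to $k$ are constant on $\Gamma$-orbits. So two of them coincide, say those for $n=i$ and $n=j$, where $0\le i<j$. Polarizing, we obtain
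\[b\bigl((\phi^j+\phi^{-j}-\phi^i-\phi^{-i})x,\,y\bigr)=0\qquad\text{for all }x,y\in M.\]
The operator here is $\phi^{-j}$ times a non-zero polynomial in $\phi$, so it is bijective on $M$. Thus $b=0$; that is, $M$ is closed under multiplication. It follows that $M$ is an ideal, and $Q/M\cong k$.
\end{proof}

\begin{prop}\label{prop:reduced}
Suppose $H$ acts irreducibly on $V$. Let $R$ be a commutative ring of endomorphisms of $V$, normalized by $H$, in which $\Ann(v)$ is a radical ideal for every $v\in V$. Then $R$ is finite.
\end{prop}

\begin{proof}
Choose $v\ne0$ so that $Rv$ meets as few $H$-orbits as possible. Then $Rw$ meets $v^H$ for every non-zero $w\in Rv$. Put $\mathfrak a=\Ann(v)$, and let $Q$ be the total ring of fractions of the countable ring $R/\mathfrak a$.

We claim that $H_{\mathfrak a}$ has finitely many orbits on $Q$. Let $x/y$ and $x'/y'$ be elements of $Q$, where $x,x',y,y'\in R$ and $y,y'$ are not zero divisors modulo $\mathfrak a$. Suppose $h\in H$ maps $(xv,yv)$ to $(x'v,y'v)$. Since $\Ann(yv)=\mathfrak a=\Ann(y'v)$, we have $h\in H_{\mathfrak a}$. Applying $h$ to $y(xv)=x(yv)$ gives $y^hx'v=x^hy'v$, so $(x/y)^h=x'/y'$. The claim now follows from finite rank.

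By Lemma~\ref{lem:quotient}, $Q$ maps onto a finite field $\F_q$. Let $\mathfrak b$ be the ideal of $R$ generated by the elements $x^q-x$ with $x\in R$. It is $H$-invariant, and maps to zero in $\F_q$. So no element of $\mathfrak b$ becomes a unit in $Q$; that is, every element of $\mathfrak b$ is a zero divisor modulo $\mathfrak a$.

Suppose $\mathfrak bv\ne0$. By the choice of $v$, there are $y\in\mathfrak b$ and $h\in H$ with $yv=v^h$. If $yz\in\Ann(yv)$, then $y^2z\in\mathfrak a$. As $\mathfrak a$ is radical, $yz\in\mathfrak a$, so $z\in\Ann(yv)$. Thus $y$ is not a zero divisor modulo $\Ann(yv)=\mathfrak a^h$, and conjugating by $h^{-1}$ gives a contradiction. Hence $\mathfrak bv=0$. The vectors killed by $\mathfrak b$ form an $H$-invariant subspace, so $\mathfrak b=0$ by irreducibility.

Now $x^q=x$ for all $x\in R$, so $Rx$ is generated by the idempotent $x^{q-1}$. Any chain of three cyclic submodules of $V$ therefore has the form
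\[Reu\subset Rfu\subset Ru,\]
where $e$ and $f$ are idempotents with $ef=e$. Put $u_1=fu$ and $u_2=(1-f+e)u$. The chain is then $Ru_1\cap Ru_2\subset Ru_1\subset Ru_1+Ru_2$, so it is determined by the pair $(u_1,u_2)$. Thus $H$ has finitely many orbits on such chains. By Lemma~\ref{lem:chains}, the terms of any chain of cyclic submodules lie in distinct $H$-orbits, so these chains have bounded length.

If $e_1,\dots,e_m\in R$ are non-zero orthogonal idempotents and $0\ne v_i\in e_iV$, then the submodules $R(v_1+\dots+v_j)$ increase strictly with $j$. So $m$ is bounded, and $R$ has finitely many idempotents. It is therefore a finite product of fields, each of order at most $q$.
\end{proof}

Combining the two cases, we obtain the result towards which we have been working.

\begin{thm}\label{thm:commutative}
Let a soluble group $H$ act irreducibly and with finite rank on a countable vector space $V$ over $\F_p$. Then every commutative ring $R$ of endomorphisms of $V$ normalized by $H$ is finite. In particular, if $H$ is faithful then its abelian normal subgroups are finite.
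\end{thm}

\begin{proof}
For $v\in V$ and $k\ge1$, whether $x^kv=0$ depends only on the vector $xv$. The sets $\{xv:x\in R,\ x^kv=0\}$ are $H_v$-invariant and increase with $k$, so they stabilize. Since $H$ has finitely many orbits on $V$, there is a single power $r$ of $p$ such that $x^kv=0$ implies $x^rv=0$, for all $x$, $v$ and $k$. The subring $R_0=\{x^r:x\in R\}$ therefore satisfies the hypotheses of Proposition~\ref{prop:reduced}, and is finite.

The ideal $J=\{x\in R:x^p=0\}$ is nilpotent by Theorem~\ref{thm:nil}. Thus $JV\ne V$, and $J=0$ by irreducibility. So $x\mapsto x^r$ is injective on $R$, and $|R|=|R_0|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Suppose that $G$ has finitely many orbits on $\Omega^3$, with $\Omega$ infinite. Passing to a subgroup of finite index, we may assume that $G$ is soluble.

We may also assume that $\Omega$ is countable. To see this, construct increasing sequences of countable subgroups $G_i\le G$ and countably infinite subsets $\Omega_i\subseteq\Omega$ such that $\Omega_i^{G_i}\subseteq\Omega_{i+1}$, and triples from $\Omega_i$ in the same $G$-orbit are in the same $G_{i+1}$-orbit. Then replace $G$ and $\Omega$ by the unions.

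Restrict $G$ to an infinite orbit. There are only finitely many $G$-invariant equivalence relations on it, so we may take a maximal chain of them. For some two consecutive relations in the chain, a class of the coarser contains infinitely many classes of the finer. The stabilizer of this class permutes those finer classes primitively, with finitely many orbits on triples. Hence we may assume that $G$ is primitive and faithful.

The last non-trivial term $V$ of the derived series of $G$ is abelian and transitive, hence regular. So $G=V\rtimes H$, where $H$ is a point stabilizer, and the action of $H$ on $\Omega$ is equivalent to its action on $V$. This action is faithful and has finite rank, and by primitivity $V$ has no non-trivial proper $H$-invariant subgroup. Write $V$ additively. For each $v\in V$, two of the pairs $(v,kv)$ with $k\geq 1$ lie in the same orbit, so $v$ has finite order. Thus $V$ is an infinite irreducible $\F_pH$-module for some prime $p$, and $H$ is infinite.

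Let $N_0$ be the last infinite term of the derived series of $H$, and put $N=C_{N_0}(N_0')$. Since $N_0'$ is finite, $N$ is an infinite normal subgroup of $H$, and $N'$ is finite and central in $N$. By irreducibility, the finite commutative ring generated by $N'$ has no non-zero nilpotent ideal normalized by $H$. So it is a product of fields, and $V$ decomposes correspondingly as $V_1\oplus\dots\oplus V_s$.

The group $H$ permutes the $V_i$ transitively, and $N$ preserves each of them. Hence $N$ induces an infinite group on $V_1$. The stabilizer of $V_1$ in $H$ acts on $V_1$ irreducibly and with finite rank. Replacing $V$ by $V_1$, and $H$ and $N$ by the groups induced on it by this stabilizer and by $N$, we may assume that the ring generated by $N'$ is a finite field $F$. Then $N$ acts $F$-linearly, $N'\le F^\times$, and $H$ acts semilinearly. By Theorem~\ref{thm:commutative}, the centre $Z(N)$ is finite.

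We claim that $N_v$ is infinite for some $v\ne0$. Put $e=|F^\times|$. For $a,g\in N$ we have $[a^e,g]=[a,g]^e=1$, so $a^e\in Z(N)$. Thus $N$ has finite exponent, say $r$. The centralizer of each element of $N$ has index at most $e$ in $N$. So every finite abelian subgroup has an infinite centralizer, and lies in a larger finite abelian subgroup.

A finite abelian subgroup $B\le N$ acts on an irreducible $FB$-submodule of $V$ through a cyclic group, of order at most $r$. So some non-zero vector is fixed by at least $|B|/r$ elements of $N$. Thus $|N_v|$ is unbounded as $v$ ranges over the non-zero vectors. These form finitely many $H$-orbits, and the claim follows.

Fix such a $v$. For $g\in N$, the map $\chi_g(a)=[g,a]$ is a homomorphism $N_v\to F^\times$, and
\[(v^g)^a=\chi_g(a)\,v^g\qquad\text{for all }a\in N_v.\]
The kernels of the $\chi_g$ have finite index in $N_v$, and their intersection lies in the finite group $Z(N)$. So there are $g_1,g_2,\ldots\in N$ for which the characters $\chi_{g_i}$ are distinct. Put
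\[w_k=v^{g_1}+\dots+v^{g_k}.\]
Distinct characters are linearly independent, so the $F$-span of the $N_v$-orbit of $w_k$ has dimension exactly $k$. This dimension depends only on the $H$-orbit of the pair $(v,w_k)$. Hence $H$ has infinitely many orbits on $V\times V$. This contradiction proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:linear}. \qed

\section{Examples}\label{sec:examples}

Let $K$ be an infinite field. The metabelian group of maps $x\mapsto ax+b$, with $a\ne0$, is $2$-transitive on $K$. So triples cannot be replaced by pairs in Theorem~\ref{thm:main}. The abelian group $K^\times$ has just two orbits on $K$, so $V\times V$ cannot be replaced by $V$ in Theorem~\ref{thm:linear}. When $K$ is countable of characteristic $p$, the same action shows that Theorem~\ref{thm:commutative} fails if one assumes only finitely many orbits on $V$.

The subgroup defined by $a>0$ for $K=\mathbb Q$ preserves the order of $\mathbb Q$ and has three orbits on pairs. So Lemma~\ref{lem:chains} is false for chains of two elements. Here the inclusion $\mathbb Q\to\R$ is a window separating all pairs of distinct points.

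Finally, the finitary symmetric group on an infinite set is $k$-transitive for every $k$. Likewise, the union of the groups $\mathrm{GL}_n(\F_p)$ acts on a space $V$ of countably infinite dimension with finitely many orbits on every $V^k$. Both groups are locally finite, and hence amenable. So neither Theorem~\ref{thm:main} nor Theorem~\ref{thm:linear} extends to amenable groups.

\end{document}
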